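\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide}
\newcommand{\Oh}{\mathcal{O}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\title{The gambler's ruin and\\ lattice paths below a line of slope $2/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Banderier and Wallner on the asymptotic number of lattice paths below a line of slope $2/5$, which answered a question of Knuth. A gambler's ruin argument makes the generating functions rational in a single parameter. A one-line recursion then turns a crude bound on their coefficients into an asymptotic expansion to any order. The proof uses no Puiseux expansion, contour integral, transfer theorem or computer algebra. We recover both of Knuth's constants, and we correct a second-order term which cancels in his ratio.
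\end{abstract}

\section{Introduction}

Lattice paths below a line of integer slope are counted by ballot numbers. For other rational slopes, the classical tools are the cycle lemma of Dvoretzky and Motzkin~\cite{DM}, Bizley's formula~\cite{Bizley}, and the kernel method, from which Banderier and Flajolet~\cite{BF} obtained asymptotics by singularity analysis. In 2014, prompted by an identity of Nakamigawa and Tokushige~\cite{NT}, Knuth~\cite{Knuth} asked for the first two terms of the ratio of two counting sequences of slope $2/5$.

Banderier and Wallner~\cite{BW15,BW} solved this problem by giving two-term asymptotics for each sequence \cite[Theorem~6.6]{BW}. They write the generating functions in terms of two branches of an algebraic function with seven dominant singularities. A rotation law tells which branch is singular at which point. They then compute Puiseux expansions, transfer them to the coefficients, and add the seven contributions.

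We know of no other derivation of Knuth's two constants, but there is related recent work. Exact formulae for walks of this kind are given in~\cite{Basket,VVG}. Banderier and Drmota~\cite{BD} obtain the general shape of the leading term through positive polynomial systems. Denisov, Tarasov and Wachtel~\cite{DTW} and Tarasov~\cite{Tarasov} obtain expansions to any order for general positive walks of maximal span~$1$ (the span is $7$ in Knuth's problem).

Our proof differs from that of~\cite{BW} in three ways.
\begin{enumerate}
\item It works with explicit rational functions, so there are no branches to follow and no periodicity to handle.
\item Besides Stirling's formula, its only estimate is that the terms of a convergent series are bounded.
\item It gives the expansion to any order, and the constants are computed by hand.
\end{enumerate}
We quote only textbook facts: the law of large numbers, Stirling's formula, and Pringsheim's theorem. The latter says that a power series with non-negative coefficients and finite radius of convergence $R_0>0$ is singular at $R_0$ \cite[Theorem~IV.6]{FS}.

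The ideas that we combine are not new in themselves. The ruin argument is de Moivre's (see \cite[Chapter~XIV]{Feller}), and Gessel~\cite{Gessel} used absorption probabilities to count lattice paths. Our parameter $m$ is, in effect, the ratio of the two small roots in~\cite{BW}; on the parametrization of pairs of roots of a trinomial, see Maier~\cite{Maier}. Subtracting a known series to leave a smoother remainder is the principle of Darboux's method \cite[Section~VI.11]{FS}, and our recursion is a power series analogue of Bleistein's repeated integration by parts~\cite{Bleistein}.

\medskip
\noindent\textbf{Plan of this article.}
\begin{itemize}
\item Section~\ref{sec:knuth} states Knuth's problem and translates it into walks on the integers.
\item Section~\ref{sec:closed} gives the two closed forms that we need.
\item Section~\ref{sec:asy} proves the main result, Theorem~\ref{theo:main}.
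\item Section~\ref{sec:links} compares it with the statement in~\cite{BW} and comments on other slopes.
\end{itemize}

\section{Knuth's problem}\label{sec:knuth}

\begin{definition}[Knuth's sequences]
For $n\ge1$, consider the paths from $(0,0)$ to $(5n-1,2n-1)$ with steps $(1,0)$ and $(0,1)$. Let $A_n$ count those staying strictly below $y=\frac25x+\frac25$, and let $B_n$ count those staying strictly below $y=\frac25x+\frac15$. Put $C_n:=A_n+B_n$.
\end{definition}

Knuth conjectured that $A_n/B_n=\kappa_1-\kappa_2/n+\Oh(n^{-2})$, with $\kappa_1\approx1.63026$ and $\kappa_2\approx0.159$.

As in~\cite{BW}, read a path backwards and record the altitude $2x-5y+1$ (for $A_n$) or $2x-5y$ (for $B_n$). This gives a walk on the non-negative integers with $2n-1$ jumps $+5$ and $5n-1$ jumps $-2$. It goes from $4$ to $1$ for $A_n$, and from $3$ to $0$ for $B_n$. Conversely, every non-negative walk with these jump sizes and endpoints comes from exactly one path, because the solutions of $5i-2j=-3$ in non-negative integers are $(i,j)=(2n-1,5n-1)$ with $n\geq1$.

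\section{Gambler's ruin and closed forms}\label{sec:closed}

For $-1<m<0$, put
\begin{equation}\label{eq:param}
p:=\frac{1-m^2}{1-m^7},\qquad q:=1-p,\qquad t:=p^2q^5,\qquad w:=-\frac{(1+m)^2}{m}.
\end{equation}
The value of $p$ is chosen so that
\begin{equation}\label{eq:fair}
pm^5+qm^{-2}=1.
\end{equation}
As $m$ increases, $p$ runs from $0$ to $1$ and $w$ from $0$ to $\infty$, both with positive derivative. So each of $m,p,w$ is an analytic function of each of the others. Let $\mu\approx-0.80669998$ be the value of $m$ at $p=2/7$. It is the unique negative root of $2\mu^7-7\mu^2+5=0$.

\begin{theo}[Rational parametrization]\label{theo:param}
Let $P:=1+3w+w^2$ and $Q:=1+6w+5w^2+w^3$. Then $t=T(w):=wP^5/Q^7$, and for $0<p<2/7$,
\begin{align}
A:=\sum_{n\ge1}A_nt^n&=p\,(1+m+\dots+m^5)=\frac{w(1+w)(3+w)}{Q},\label{eq:A}\\
B:=\sum_{n\ge1}B_nt^n&=-p\,(m+m^2+m^3+m^4)=\frac{w(2+w)}{Q}.\label{eq:B}
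\end{align}
\end{theo}

\begin{proof}
A gambler starts with fortune $j\ge0$. In each round he wins $5$ with probability $p$ or loses $2$ with probability $q$, and he stops when his fortune is negative. His mean gain $7p-2$ is negative, so he stops almost surely: at $-1$ with some probability $\pi_j$, and otherwise at $-2$. Let $X_i$ be his fortune at time $i$. By~\eqref{eq:fair}, $m^{X_i}$ has expectation $m^j$ for every $i$. Since $|m^{X_i}|\le m^{-2}$, we may let $i\to\infty$, which gives
\[
\pi_jm^{-1}+(1-\pi_j)m^{-2}=m^j,\qquad\text{that is,}\qquad \pi_j=1+m+\dots+m^{j+1}.
\]
A game from $4$ to $-1$ is a walk counted by some $A_n$, followed by one loss. It has probability $p^{2n-1}q^{5n}=t^n/p$, so $A=p\,\pi_4$. In the same way, the games from $3$ to $-2$ give $B=p\,(1-\pi_3)$. These are the expressions in $m$.

To pass to $w$, substitute $m+m^{-1}=-2-w$ in the palindromic polynomials
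\[
1+m+\dots+m^4=m^2P,\qquad 1+m+\dots+m^6=-m^3Q .
\]
Thus $p=-(1+m)/(m^3Q)$ and $q=-mP/Q$, whence $t=wP^5/Q^7$ and $p(1+m)=w/(m^2Q)$. Finally, $A$ and $B$ are the products of $p(1+m)$ with $1+m^2+m^4=m^2(1+w)(3+w)$ and with $-m(1+m^2)=m^2(2+w)$, respectively.
\end{proof}

The second closed form is due to Nakamigawa and Tokushige~\cite{NT}. We include a telescoping proof, in the manner of Tak\'acs~\cite{Takacs}.

\begin{theo}[The sum is a binomial]\label{theo:sum}
We have $\displaystyle C_n=\frac{5}{7n-1}\binom{7n-1}{2n-1}=\frac{10}{7(7n-1)}\binom{7n}{2n}$.
\end{theo}

\begin{proof}
Consider the words with $5n$ letters $+2$ and $2n-1$ letters $-5$. Their sum is $5$. Let $\delta\in\{0,1,2\}$ be the least non-empty partial sum of a word if this is positive, and $0$ otherwise. Deleting the initial $+2$ shows that $A_n$ words have $\delta\ge1$ and $B_n$ words have $\delta\ge2$. So $C_n$ is the sum of $\delta$ over all words.

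Repeat a word periodically, let $S_0=0,S_1,S_2,\dots$ be the partial sums, and put $M_i:=\min_{j\ge i}S_j$. The $i$-th cyclic shift has $\delta=\max(0,M_{i+1}-S_i)=M_{i+1}-M_i$. Over the $7n-1$ shifts these values add up to $M_{7n-1}-M_0=5$. Hence the mean of $\delta$ over all words is $5/(7n-1)$.
\end{proof}

\section{Asymptotics}\label{sec:asy}

Put $R:=2^25^5/7^7$, the value of $t$ at $p=2/7$, and $N:=7n-2$. Stirling's formula gives $\binom{7n}{2n}=\sqrt{7/(20\pi n)}\,R^{-n}\bigl(1-\frac{13}{280n}+\Oh(n^{-2})\bigr)$. With $7n-1=N+1$ and $7n=N+2$, we get
\begin{equation}\label{eq:stirling}
C_n=\frac{\sqrt5\,R^{-n}}{\sqrt{\pi N^3}}\left(1-\frac{93}{40N}+\Oh(n^{-2})\right).
\end{equation}
It remains to expand $B_n/C_n$. Logarithmic differentiation of $t=wP^5/Q^7=p^2q^5$ gives
\begin{equation}\label{eq:theta}
\Theta:=t\frac{d}{dt}=\frac{wPQ}{D}\,\frac{d}{dw}=\frac{pq}{2-7p}\,\frac{d}{dp},
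\end{equation}
where
\[
D:=PQ+5wP'Q-7wPQ'=1-18w-72w^2-116w^3-60w^4-10w^5.
\]
The argument rests on these signs. They show that $D$ has exactly one positive zero $r$, that this zero is simple, and that $r<1/18$. There is no other zero in the disc $|w|\le r$, since $\operatorname{Re}D(w)>D(r)$ at every other point of it. Also, $|Q-1|<1$ in this disc, so $Q$ does not vanish there. As $t$ is stationary at $p=2/7$, this value of $p$ corresponds to $w=r$, and $T(r)=R$.

\begin{definition}[Admissible functions]
A rational function $H(w)$ is \emph{admissible} if it has no pole in $|w|\le r$. We then write $H_n:=[t^n]H(W(t))$, where $W(t)=t+\cdots$ is the inverse of $T$ near $0$.
\end{definition}

By Theorem~\ref{theo:param}, the functions $A$, $B$ and $C:=A+B$ are admissible, and their coefficients are indeed $A_n$, $B_n$ and $C_n$.

\begin{lemma}[Crude bound]\label{lem:crude}
If $H$ is admissible, then $H_n=\Oh(R^{-n})$.
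\end{lemma}

\begin{proof}
By the signs of $D$, we have $wPQ/D=w+\sum_{j\ge2}\psi_jw^j$ with all $\psi_j\ge0$. By~\eqref{eq:theta}, the coefficients of $W$ satisfy
\[
(n-1)W_n=\sum_{j\ge2}\psi_j\,[t^n]W(t)^j .
\]
The right-hand side involves only $W_1,\dots,W_{n-1}$, so $W_n\ge0$ by induction. Now $T$ maps $[0,r)$ onto $[0,R)$ with positive derivative, so its inverse is analytic at every point of $[0,R)$. By Pringsheim's theorem, the series $W$ converges on this interval, and letting $t\uparrow R$ gives $\sum W_nR^n=r$. If $H=\sum h_jw^j$, then $\sum_n|H_n|R^n\le\sum_j|h_j|r^j<\infty$.
\end{proof}

This bound can be improved by iteration. Note that $dC/dw=(5+10w+8w^2+2w^3)/Q^2$ is positive at $r$. For admissible $H$, we can therefore define
\[
\sigma(H):=\left.\frac{dH/dw}{dC/dw}\right|_{w=r},\qquad H^*:=\Theta\bigl(H-\sigma(H)\,C\bigr).
\]

\begin{prop}[Subtract and differentiate]\label{prop:rec}
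If $H$ is admissible, then so is $H^*$, and
\begin{equation}\label{eq:rec}
H_n=\sigma(H)\,C_n+\frac1n H^*_n\qquad(n\ge1).
\end{equation}
Consequently, with $b_0:=\sigma(B)$, $b_1:=\sigma(B^*)$, $b_2:=\sigma(B^{**})$, and so on, we have for every $K\geq1$
\[
\frac{B_n}{C_n}=b_0+\frac{b_1}{n}+\dots+\frac{b_{K-1}}{n^{K-1}}+\Oh(n^{-K}).
\]
\end{prop}

\begin{proof}
The derivative of $H-\sigma(H)C$ vanishes at $r$. This cancels the simple pole of $wPQ/D$, which is its only pole in the disc, so $H^*$ is admissible. Identity~\eqref{eq:rec} holds because $\Theta$ multiplies the coefficient of $t^n$ by $n$. Apply it $K+2$ times, starting from $B$. By Lemma~\ref{lem:crude},
\[
B_n=C_n\sum_{i=0}^{K+1}\frac{b_i}{n^i}+\Oh(R^{-n}n^{-K-2}),
\]
and $R^{-n}=\Oh(n^2C_n)$ by~\eqref{eq:stirling}.
\end{proof}

The expansion is now established. Its first two constants are easiest to evaluate in the variable $p$.

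\begin{lemma}[The first two constants]\label{lem:const}
With $\lambda:=1/(1-\mu^7)$, we have
\begin{align*}
b_0&=-\tfrac15\,(4\mu+3\mu^2+2\mu^3+\mu^4)\approx0.380191,\\
b_1&=\tfrac{3}{350}\bigl(\mu^2+2\mu^3+2\mu^4-7\lambda\,(2\mu+3\mu^2+3\mu^3+2\mu^4)\bigr)\approx0.022935.
\end{align*}
\end{lemma}

\begin{proof}
In this proof, primes denote derivatives in $p$ evaluated at $p=2/7$. Write $p=\frac27+\varepsilon$, so that $pq=\frac{10}{49}+\frac37\varepsilon-\varepsilon^2$ and $2-7p=-7\varepsilon$. Put $\Lambda(f):=-(21f''+5f''')/343$ for $f$ analytic at $2/7$. By~\eqref{eq:theta} and Taylor's formula,
\begin{equation}\label{eq:Lambda}
\text{if } f'=0,\quad\text{then}\quad \Theta f=-\tfrac{10}{343}f''+\Lambda(f)\,\varepsilon+\Oh(\varepsilon^2).
\end{equation}
Let $f_k:=pm^k$. By~\eqref{eq:A} and~\eqref{eq:B}, $B=-(f_1+f_2+f_3+f_4)$ and $C=f_0+f_5$. We compute $f_k'$ and $\Lambda(f_k)$.

By~\eqref{eq:fair}, $s:=pm^5$ satisfies $1-s=qm^{-2}$, so $s^2(1-s)^5=t$. Hence $L:=\log\bigl(s/(\frac27\mu^5)\bigr)$ satisfies
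\[
\Theta L=\frac{1-s}{2-7s},
\]
which takes the finite value $\lambda/2$ at $p=2/7$. By~\eqref{eq:theta}, this forces $L'=0$. Then $s'=0$, and so $\Theta L=\lambda/2+\Oh(\varepsilon^2)$. Comparing with~\eqref{eq:Lambda}, we get $L''=-343\lambda/20$ and $\Lambda(L)=0$.

Put $\nu:=1-k/5$ and $g:=\frac27(7p/2)^\nu$. As $L=\Oh(\varepsilon^2)$, we have
\[
f_k=\mu^k g\,e^{kL/5}=\mu^k\Bigl(g+\frac k5\,gL\Bigr)+\Oh(\varepsilon^4).
\]
Here $g'=\nu$, and
\[
\Lambda(g)=\frac{\nu(1-\nu)(5\nu-4)}{28}=\frac{\nu k(1-k)}{140},\qquad
\Lambda(gL)=\frac27\Lambda(L)-\frac{15}{343}\,g'L''=\frac{3\nu\lambda}{4}.
\]
Therefore
\[
f_k'=\frac{5-k}{5}\,\mu^k,\qquad \Lambda(f_k)=\frac{k(5-k)(21\lambda+1-k)}{700}\,\mu^k.
\]
In particular $C'=1$ and $\Lambda(C)=0$. By the chain rule, $\sigma(H)=H'$ for every admissible $H$. So $b_0=B'$, and~\eqref{eq:Lambda} gives $b_1=\Lambda(B-b_0C)=\Lambda(B)$. Summing over $k=1,\dots,4$ yields the stated values.
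\end{proof}

\begin{theo}[Asymptotics of Knuth's sequences]\label{theo:main}
Let $R=2^25^5/7^7$, and let $\mu$ be the negative root of $2\mu^7-7\mu^2+5=0$. Then
\begin{align*}
A_n&=R^{-n}\left(\frac{\alpha_1}{\sqrt{\pi(7n-2)^3}}+\frac{3\alpha_2}{2\sqrt{\pi(7n-2)^5}}+\Oh(n^{-7/2})\right),\\
B_n&=R^{-n}\left(\frac{\beta_1}{\sqrt{\pi(7n-2)^3}}+\frac{3\beta_2}{2\sqrt{\pi(7n-2)^5}}+\Oh(n^{-7/2})\right),
\end{align*}
where
\begin{gather*}
\alpha_1=\frac{\mu^4+2\mu^3+3\mu^2+4\mu+5}{\sqrt5},\qquad \beta_1=\sqrt5-\alpha_1,\\
\alpha_2=-\gamma-\frac{31}{20}\alpha_1,\qquad \beta_2=\gamma-\frac{31}{20}\beta_1,\\
\gamma=\frac{1}{5\sqrt5}\left(\mu^2+2\mu^3+2\mu^4-\frac{7(2\mu+3\mu^2+3\mu^3+2\mu^4)}{1-\mu^7}\right).
\end{gather*}
Moreover, $A_n/B_n=\kappa_1-\kappa_2/n+\Oh(n^{-2})$, with
\[
\kappa_1=\frac{\alpha_1}{\beta_1}\approx1.630258,\qquad
\kappa_2=-\frac{3}{14}\,\frac{\alpha_2\beta_1-\alpha_1\beta_2}{\beta_1^2}=\frac{3\sqrt5\,\gamma}{14\beta_1^2}\approx0.158668.
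\]
\end{theo}

\begin{proof}
By Proposition~\ref{prop:rec}, $B_n/C_n=b_0+7b_1/N+\Oh(n^{-2})$, and $A_n/C_n=1-B_n/C_n$. By Lemma~\ref{lem:const}, $\sqrt5\,b_0=\beta_1$ and $7\sqrt5\,b_1=\frac32\gamma$. Multiplying by~\eqref{eq:stirling} gives both expansions. Finally, $b_0>0$, so
\[
\frac{A_n}{B_n}=\frac{C_n}{B_n}-1=\frac{1-b_0}{b_0}-\frac{b_1}{b_0^2}\,\frac1n+\Oh(n^{-2}).\qedhere
\]
\end{proof}

\begin{example}
From $W=t+27t^2+1020t^3+\cdots$ we get the following values.
\begin{center}
\begin{tabular}{c|rrr|cc}
$n$&$A_n$&$B_n$&$C_n$&$B_n/C_n$&$b_0+b_1/n$\\\hline
1&3&2&5&0.40000&0.40313\\
2&67&43&110&0.39091&0.39166\\
3&2374&1502&3876&0.38751&0.38784
\end{tabular}
\end{center}
\end{example}

\section{Links with the work of Banderier and Wallner}\label{sec:links}

\subsection{The constants}

In~\cite{BW}, $R$ is written $\rho^7$ and $\mu$ is defined as $\tau_2/\tau$. There $\tau=(2/5)^{1/7}$, and $\tau_2$ is the negative solution of $\tau_2^{-2}+\tau_2^5=\tau^{-2}+\tau^5$. This equation reads $2\mu^7-7\mu^2+5=0$, so it is the same $\mu$. Theorem~\ref{theo:main} is Theorem~6.6 of the arXiv version of~\cite{BW}, with two corrections.

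First, the error terms are printed there without the factor $\rho^{-7n}$, which is clearly intended. Second, the printed second-order constants are
\[
\widetilde\alpha_2=-\frac{5\tau_2^7U+2V}{10\sqrt5\,(5\tau_2^7-2)},\qquad
\widetilde\beta_2=-\frac9{10}\sqrt5-\widetilde\alpha_2,
\]
with $U=13\mu^4+22\mu^3+29\mu^2+36\mu+45$ and $V=15\mu^4+20\mu^3+13\mu^2-8\mu-45$. They cannot both be right: Stirling's formula~\eqref{eq:stirling} alone forces their sum to be $-\frac{31}{20}\sqrt5$.

The discrepancy can be found exactly. Since $5\tau_2^7=2\mu^7$, we have $\widetilde\alpha_2=(\lambda(U+V)-U)/(10\sqrt5)$. Also,
\[
U+V=14(2\mu+3\mu^2+3\mu^3+2\mu^4),\qquad U=9\sqrt5\,\alpha_1+2(\mu^2+2\mu^3+2\mu^4).
\]
Hence $\widetilde\alpha_2=-\gamma-\frac9{10}\alpha_1$ and $\widetilde\beta_2=\gamma-\frac9{10}\beta_1$. So the correction consists in replacing $9/10$ by $31/20$. This does not change $\alpha_2\beta_1-\alpha_1\beta_2$, and the values of $\kappa_1$ and $\kappa_2$ in~\cite{BW} are correct.

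\subsection{Other slopes}

Banderier and Wallner extend Theorem~\ref{theo:sum} to other slopes by means of Schur polynomials and Lagrange inversion \cite[Theorem~8.5]{BW}. We did not need this extension, but the same cyclic argument proves it.

\begin{theo}[Binomial sums for slope $a/c$]
Let $a,c,n\ge1$ and $\ell\ge0$ be integers with $\ell a\le c$. Let $A_n(k)$ count the paths from $(0,0)$ to $(cn-1,an-1)$ staying strictly below $y=\frac acx+\frac kc$. Then
\[
\sum_{k=\ell a+1}^{(\ell+1)a}A_n(k)=\frac{\ell a+c}{(a+c)n+\ell-1}\binom{(a+c)n+\ell-1}{an-1}.
\]
\end{theo}

\begin{proof}
Take the words with $cn+\ell$ letters $+a$ and $an-1$ letters $-c$. Their sum is $\ell a+c$. Define $\delta\in\{0,\dots,a\}$ as in the proof of Theorem~\ref{theo:sum}. By the same telescoping, the right-hand side is the sum of $\delta$ over all words. For $1\le j\le a$, a word with $\delta\ge j$ starts with $\ell+1$ letters $+a$, because $\ell a\le c$. Deleting them is a bijection onto the paths counted by $A_n((\ell+1)a+1-j)$. Now sum over $j$.
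\end{proof}

\section{Conclusion}

The answer to Knuth's problem follows from a ruin probability, which gives the generating functions, from the cycle lemma, which gives $C_n$, and from the recursion~\eqref{eq:rec}, which compares $A_n$ and $B_n$ with $C_n$. Each further term of the expansion needs only one more step $H\mapsto H^*$ on a rational function.

The parametrization relies on the gambler having only two possible final fortunes. We make no claim about asymptotics when there are more of them, or about the area below the paths, for which we refer to~\cite{BF,BW}.

\end{document}
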